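\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\CO{\mathcal O}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fd{\mathfrak d}\def\fg{\mathfrak g}\def\fl{\mathfrak l}
\def\fm{\mathfrak m}\def\ft{\mathfrak t}\def\so{\mathfrak{so}}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\diag}{diag}

\title{A Torelli theorem for Kuga--Satake varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

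\begin{abstract}
We show that two $K3$-surfaces without real or complex multiplication have
isomorphic Kuga--Satake varieties if and only if they are derived equivalent,
and that the hypothesis cannot be dropped. For arbitrary $K3$-surfaces, we
classify the Kuga--Satake varieties up to isogeny and prove that only finitely
many surfaces can have the same variety.
\end{abstract}

\maketitle

\section{Introduction}

All $K3$-surfaces in this paper are complex and projective. Isomorphisms of
abelian varieties are not required to respect a polarization or any other extra
structure.

We study the Torelli problem for the Kuga--Satake construction: what does the
abelian variety $\KS(X)$ remember about a $K3$-surface~$X$? Our main result
(Theorem~\ref{th.main}) states that it remembers exactly the derived category
of~$X$, provided that the transcendental lattice $T(X)$ has only scalar Hodge
endomorphisms. This hypothesis holds for a very general surface of any degree,
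and for \emph{all} surfaces of Picard number $3$, $5$, $9$, $11$, $15$, $17$,
or~$19$. In the last three cases, $\KS(X)$ determines $X$ itself.

The construction is due to M.~Kuga and I.~Satake~\cite{KS}. Since
P.~Deligne's work~\cite{Deligne}, it has served as a substitute for the
Jacobian of a curve. It is injective on \emph{marked} Hodge structures (see
\cite[Chapter~4]{Huybrechts}), and it defines a quasi-finite map from the
moduli space of $K3$-surfaces of a given degree, with a level structure, to
that of \emph{polarized} abelian varieties (Y.~Andr\'e~\cite{Andre},
J.~Rizov~\cite{Rizov}; see also~\cite{Huybrechts:finite}). Y.~She~\cite{She}
made this map uniform in the degree, cf.~\cite{OS}. The bare variety $\KS(X)$
has mostly been studied up to isogeny. D.~Morrison~\cite{Morrison} treated
abelian and Kummer surfaces, and B.~van Geemen~\cite{vG} considered real
multiplication. M.~Varesco~\cite{Varesco} proved that a Hodge similarity of the
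transcendental lattices induces an isogeny, and Z.~Li, Z.~Lu, and
Z.~Tang~\cite{LLT} showed that the construction respects derived isogenies. To
our knowledge, the converse question, that of recovering the surface from the
isomorphism class of $\KS(X)$, has remained open, even for a very general
polarized surface.

The proof has two steps. The weights of the Hodge group of $\KS(X)$ are the
vertices of a parallelepiped, and its edges recover $T(X)\otimes\Q$
(Theorem~\ref{th.isogeny}). Next, the integral homology of $\KS(X)$ cuts out a
lattice in the Lie algebra of this group. In the absence of extra
endomorphisms, this lattice is $\bigwedge^2T(X)$, and it determines both $T(X)$
and the scale of the intersection form.

Extra endomorphisms change the answer. The number of surfaces with a given
Kuga--Satake variety remains finite (Theorem~\ref{th.finite}), but the Torelli
theorem fails in \emph{each} isogeny class with real or complex multiplication
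(Theorem~\ref{th.failure}). For Picard number~$20$, we describe the ambiguity
completely (Theorem~\ref{th.singular}); in this case, even non-isogenous
surfaces may have the same Kuga--Satake variety.

\subsection{Contents of the paper}
Section~\ref{S.results} contains the definitions and statements. In
\S\ref{S.lattices}, we collect the necessary facts on Hodge groups and Clifford
algebras, together with two local-to-global lemmas. The Torelli theorems are
proved in \S\ref{S.Torelli}. Finiteness and the counterexamples are the subject
of \S\ref{S.fibers}.

\section{Principal results}\label{S.results}

\subsection{Notation}
A \emph{Hodge lattice} is a nondegenerate even lattice $(L,b)$ equipped with a
Hodge structure of weight~$2$ such that $L^{2,0}=\C\omega$,
$b(\omega,\omega)=0$, $b(\omega,\bar\omega)>0$, and
$L^{1,1}=\{\omega,\bar\omega\}^\perp$. It is \emph{transcendental} if its
signature is $(2,n-2)$ and the rational Hodge structure $L_\Q$ is irreducible.
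We abbreviate $L_p:=L\otimes\Z_p$ and denote by $L^\vee\subset L_\Q$ the dual
lattice.

For a $K3$-surface~$X$, let $\rho(X):=\rank\NS(X)$ and
$T(X):=\NS(X)^\perp\subset H^2(X;\Z)$. The Hodge endomorphisms of $T(X)$ form an
order $\CO(X)$ in a number field $E(X)$, which is either totally real or a CM
field, see \S\ref{s.Hodge}. The complex conjugation on this field is denoted by
a bar, and its fixed field by $E_0(X)$.

Two surfaces $X$, $Y$ are \emph{isogenous} if $T(X)_\Q$ and $T(Y)_\Q$ are Hodge
isometric. By the theorem of Mukai and Orlov~\cite{Mukai,Orlov}, they are
\emph{derived equivalent}, $D^b(X)\cong D^b(Y)$, if and only if $T(X)$ and
$T(Y)$ are Hodge isometric.

\subsection{Kuga--Satake varieties}\label{s.KS}
Let $C(L)=C^+(L)\oplus C^-(L)$ be the integral Clifford algebra of a Hodge
lattice~$L$, with the relations $x^2=\frac12b(x,x)$, $x\in L$. Write
$\omega=e_1+ie_2$, normalized so that $b(e_1,e_1)=b(e_2,e_2)=2$. The element
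$J:=e_1e_2$ depends on the Hodge structure only, and $J^2=-1$. Hence, left
multiplication by~$J$ makes
\[
\KS(L):=C^+(L_\R)/C^+(L),\qquad A(L):=C(L_\R)/C(L)
\]
complex tori. Following~\cite{KS,Huybrechts}, we let
$\KS(X):=\KS(H^2(X;\Z))$ and, given a polarization~$h$ of~$X$, also
$\KS(X,h):=\KS(h^\perp)$. These are abelian varieties of dimension $2^{20}$ and
$2^{19}$, respectively.

Abelian varieties $A$ and $B$ are \emph{stably isomorphic} if $A^k\cong B^k$
for some $k\ge1$.

\subsection{Statements}

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
For two polarized $K3$-surfaces $(X,h)$ and $(Y,h')$, of arbitrary degrees,
consider the following conditions:
\begin{enumerate}
\item $X$ and $Y$ are derived equivalent;
\item $\KS(X,h)\cong\KS(Y,h')$;
\item $\KS(X)\cong\KS(Y)$;
\item $\KS(X)$ and $\KS(Y)$ are stably isomorphic.
\end{enumerate}
One always has $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $E(X)=\Q$,
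the four conditions are equivalent.
\end{theorem}

No assumption is made about~$Y$. Together with the known counts of
Fourier--Mukai partners, the theorem gives us the size of the fibers of the map
$X\mapsto\KS(X)$.

\begin{corollary}[see \S\ref{proof.count}]\label{cor.count}
Assume that $E(X)=\Q$, and let $\nu$ be the number of isomorphism classes of
$K3$-surfaces~$Y$ such that $\KS(Y)\cong\KS(X)$.
\begin{itemize}
\item If $\NS(X)=\Z h$, $h^2=2d$, then $\nu=2^{\tau-1}$, where $\tau$ is the
number of prime divisors of~$d$ \textup(and $\tau:=1$ for $d=1$\textup).
\item If $\rho(X)\ge3$, then $\nu$ is the order of the Miranda--Morrison group
of $\NS(X)$; in particular, it is a power of~$2$.
\item If $\rho(X)\ge12$, then $\nu=1$.
\end{itemize}
\end{corollary}

Thus, a very general surface of degree~$2d$ is determined by its Kuga--Satake
variety if and only if $d$ is $1$ or a prime power. The next two theorems apply
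to all $K3$-surfaces.

\begin{theorem}[see \S\ref{proof.isogeny}]\label{th.isogeny}
The varieties $\KS(X)$ and $\KS(Y)$ are isogenous if and only if the rational
Hodge structures $T(X)_\Q$ and $T(Y)_\Q$ are isomorphic \textup(not necessarily
isometric\textup).
\end{theorem}

\begin{theorem}[see \S\ref{proof.finite}]\label{th.finite}
For any~$X$, there are only finitely many isomorphism classes of
$K3$-surfaces~$Y$ such that $\KS(Y)\cong\KS(X)$.
\end{theorem}

\subsection{Surfaces with extra endomorphisms}
The hypothesis $E(X)=\Q$ depends on the isogeny class of~$X$ only, and it is the
weakest hypothesis of this kind under which Theorem~\ref{th.main} holds.

\begin{theorem}[see \S\ref{proof.failure}]\label{th.failure}
If $E(X)\ne\Q$, then, for each $k\ge1$, there are $k$ surfaces isogenous to~$X$
which are pairwise not derived equivalent and have isomorphic Kuga--Satake
varieties. If $\rho(X)<20$, they can be chosen with the N\'eron--Severi lattice
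isomorphic to $\NS(X)$.
\end{theorem}

\begin{corollary}[see \S\ref{proof.Picard}]\label{cor.Picard}
Let $1\le\rho\le20$. Conditions \textup{(1)} and \textup{(3)} in
Theorem~\ref{th.main} are equivalent for all pairs $X$, $Y$ with $\rho(X)=\rho$
if and only if $\rho\in\{3,5,9,11,15,17,19\}$.
\end{corollary}

Assume that the order $\CO:=\CO(X)$ is maximal. A \emph{twist} of $T:=T(X)$ is
the Hodge structure $\fa T\subset T_\Q$ with the form
$(x,y)\mapsto b(\lambda x,y)$, where $\fa$ is a fractional ideal,
$\lambda\in E_0(X)$ is totally positive, and $\lambda\fa\bar\fa=\CO$.

\begin{theorem}[see \S\ref{proof.maximal}]\label{th.maximal}
Assume that both $\CO(X)$ and $\CO(Y)$ are maximal orders. If $\KS(X)$ and
$\KS(Y)$ are stably isomorphic, then $T(Y)$ is Hodge isometric to a twist of
$T(X)$. If the discriminant of $E_0(X)$ is odd, the converse also holds.
\end{theorem}

Finally, let $\rho(X)=20$. Then $\frac12b(x,x)$ is an oriented positive binary
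form on $T(X)$. It equals $cq$, where $c=c(X)$ is a positive integer and $q$ is
a primitive form of some discriminant $D=D(X)<0$. Denote by $\CO_D$ the
quadratic order of discriminant~$D$ and by $\kappa(X)\in\Pic\CO_D$ the class
of~$q$. According to~\cite{SI}, the triples $(c,D,\kappa)$ are in a one-to-one
correspondence with such surfaces.

\begin{theorem}[see \S\ref{proof.singular}]\label{th.singular}
Two surfaces $X$, $Y$ of Picard number~$20$ have isomorphic Kuga--Satake
varieties if and only if $c(X)=c(Y)$, $D(X)=D(Y)$, and the order of
$\kappa(X)\kappa(Y)^{-1}$ divides $2^{19}$.
\end{theorem}

\begin{example}
The surfaces with the transcendental lattices
$\left(\begin{smallmatrix}2&1\\1&8\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\right)$ have $c=1$ and
$D=-15$. Since $\Pic\CO_{-15}=\Z/2$, their Kuga--Satake varieties are
isomorphic. The surfaces are not isogenous: the rational forms
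$\langle2,30\rangle$ and $\langle1,15\rangle$ differ over~$\Q_5$.
\end{example}

\subsection{Further generalizations}
Sections \ref{proof.isogeny} and \ref{proof.maximal} use nothing but Hodge
lattices. Hence, for example, the Kuga--Satake variety of a cubic fourfold also
determines its transcendental lattice, as long as this lattice has only scalar
Hodge endomorphisms. Another common normalization of the Clifford algebra,
$x^2=b(x,x)$, amounts to doubling~$b$; the statements about $\KS(X)$ remain
valid, with the same proofs.

For $E(X)\ne\Q$ and $\rho(X)<20$, we do not obtain an exact description of the
fibers. In particular, we do not know what replaces Theorem~\ref{th.maximal}
for non-maximal orders.

\section{Hodge lattices}\label{S.lattices}

In this section, $T$ is a transcendental Hodge lattice of rank~$n$ and
$V:=T_\Q$.

\subsection{The Hodge group (see~\cite{Zarhin})}\label{s.Hodge}
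The \emph{Hodge group} of a rational Hodge structure is the smallest algebraic
group over~$\Q$ whose real points contain the circle acting by $z^{p-q}$ on the
$(p,q)$-components. If the structure is polarizable, this group is connected and
reductive. We denote by $\fg\subset\so(V)$ the Lie algebra of the Hodge group
of~$V$, and by $\theta\in\fg_\R$ the element acting by $i(p-q)$ on $V^{p,q}$.
The pair $(\fg,\theta)$ does not depend on the form~$b$.

Let $E$ be the algebra of Hodge endomorphisms of~$V$, and let $m:=\dim_EV$.

\begin{theorem}[Zarhin~\cite{Zarhin}; see also~\cite{vG}]\label{th.Zarhin}
The algebra $E$ is either a CM field or a totally real field; in the latter
case, $m\ge3$. One has $b(ax,y)=b(x,\bar ay)$ for $a\in E$, and $\fg$ consists
of all $E$-linear elements of $\so(V)$.
\end{theorem}

It follows that $b=\operatorname{Tr}_{E/\Q}\Phi$ for a unique Hermitian
(symmetric if $E$ is real) form $\Phi\colon V\times V\to E$, linear in the first
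argument. The pair $(\fg_\C,V_\C)$ is a direct sum of copies of $(\so_m,\C^m)$
if $E$ is real, and of copies of $(\mathfrak{gl}_m,\C^m\oplus(\C^m)^*)$
otherwise.

\subsection{Clifford algebras}\label{s.Clifford}
The following lemma is usually stated up to isogeny. For the integral relation
between the two Clifford algebras, cf.~\cite{MP}.

\begin{lemma}\label{lem.free}
Let $L$ be a Hodge lattice and $M\subset L$ a nondegenerate primitive sublattice
of corank $r\ge1$ such that $\omega\in M_\C$. Then $\KS(L)\cong A(M)^{2^{r-1}}$.
\end{lemma}

\begin{proof}
Extend a basis $\{t_i\}$ of~$M$ to one of~$L$ by adding vectors
$s_1,\ldots,s_r$. The ordered monomials $t_Is_K$ form a $\Z$-basis of $C(L)$.
Hence, $C^+(L)$ is the direct sum of the groups $C^+(M)s_K$, $|K|$ even, and
$C^-(M)s_K$, $|K|$ odd. This is a decomposition of left $C^+(M)$-modules, and
$J\in C^+(M_\R)$.
\end{proof}

In particular, with $T=T(X)$ and $\rho=\rho(X)$, we have
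\begin{equation}\label{eq.KS}
\KS(X)\cong A(T)^{2^{\rho-1}}.
\end{equation}
Thus, $H_1(\KS(X);\Z)$ is a direct sum of copies of $C(T)$.

Identify $\bigwedge^2V$ with $\so(V)$ by letting
$(x\wedge y)(v)=b(y,v)x-b(x,v)y$. The Lie algebra of
$\operatorname{Spin}(V)\subset C^+(V)$ is the image of the embedding
\[
\sigma\colon\so(V)\to C^+(V),\qquad
\sigma(x\wedge y)=\tfrac12(xy-yx)=xy-\tfrac12b(x,y);
\]
one has $[\sigma(\xi),v]=\xi(v)$ for $v\in V$. We regard $C(V)$ as a
$\fg$-module, with $\xi$ acting by left multiplication by $\sigma(\xi)$.

In the notation of \S\ref{s.KS}, one has $\theta=e_1\wedge e_2$ and
$\sigma(\theta)=J$. Thus, the circle $\exp(\R J)$ defining the Hodge structure
on $C(V)$ lies in the spin group and covers the circle $\exp(\R\theta)$. The
smallest $\Q$-subgroup containing the former maps, with finite kernel, onto the
smallest $\Q$-subgroup containing the latter. Hence, \emph{the Lie algebra of
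the Hodge group of $C(V)^a$, $a\ge1$, is $\sigma(\fg)$}.

\begin{lemma}\label{lem.weights}
Let $\ft\subset\fg_\C$ be a Cartan subalgebra. There is a basis
$\chi_1,\ldots,\chi_r$ of~$\ft^*$ such that the nonzero weights of $V_\C$ are
$\pm\chi_j$, each of multiplicity one, whereas the weights of $C(V_\C)$ are the
$2^r$ vectors $\frac12(\pm\chi_1\pm\ldots\pm\chi_r)$, all of the same
multiplicity.
\end{lemma}

\begin{proof}
By Theorem~\ref{th.Zarhin}, there are pairwise orthogonal hyperbolic planes
$\langle u_j,v_j\rangle\subset V_\C$, with $u_j$, $v_j$ isotropic and
$b(u_j,v_j)=1$, such that the elements $\xi_j:=u_j\wedge v_j$ form a basis
of~$\ft$. Take for $\{\chi_j\}$ the dual basis; then the first statement is
clear. We have $\sigma(\xi_j)^2=\frac14$. The invertible element $u_j+v_j$
anticommutes with $\sigma(\xi_j)$ and commutes with $\sigma(\xi_k)$, $k\ne j$.
Hence, left multiplication by this element changes the $j$-th sign of a weight,
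and all combinations of signs appear equally often.
\end{proof}

\subsection{The Lie lattice}
Define
\[
\fl(T):=\{\xi\in\fg\mid\xi(T^\vee)\subset T\}.
\]
The next lemma shows that this lattice is visible in the homology of $A(T)^a$.

\begin{lemma}\label{lem.Lie}
Let $a\ge1$. An element $\xi\in\fg$ belongs to $\fl(T)$ if and only if, for some
$c\in\Q$, the operator $\sigma(\xi)+c$ maps the lattice $C(T)^a\subset C(V)^a$
to itself.
\end{lemma}

\begin{proof}
Since $C(T)$ is a ring with~$1$, the second condition means that
$\sigma(\xi)\in C(T)+\Q$. Choose a basis $\{t_i\}$ of~$T$ and write
$\xi=\sum_{i<j}c_{ij}\,t_i\wedge t_j$, with $(c_{ij})$ skew-symmetric. Then
$\sigma(\xi)=\sum_{i<j}c_{ij}t_it_j\bmod\Q$. The ordered monomials form a basis
of $C(T)$; hence, the condition holds if and only if all $c_{ij}$ are integers.
On the other hand, $\xi(t_j^*)=\sum_ic_{ij}t_i$, where $\{t_j^*\}$ is the dual
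basis of~$T^\vee$.
\end{proof}

\subsection{From local to global isomorphisms}

\begin{lemma}\label{lem.approx}
Let $W\cong W_0\oplus W_0$ be a polarizable rational Hodge structure, $B$ its
endomorphism algebra, and $H,H'\subset W$ two lattices of full rank. Assume
that, for each prime~$p$, there is an element $g_p\in B\otimes\Q_p$ of reduced
norm~$1$ such that $g_pH_p=H'_p$. Then the Hodge structures $H$ and $H'$ are
isomorphic.
\end{lemma}

\begin{proof}
The algebra $B$ is a product of matrix algebras, each of size at least~$2$, over
division algebras. Hence, the kernel $G$ of the reduced norm is a simply
connected semisimple group whose $\Q$-simple factors are isotropic. By the strong
approximation theorem \cite[Theorem~7.12]{PR}, the group $G(\Q)$ is dense in the
group of finite adelic points of~$G$. We can let $g_p=1$ whenever $H_p=H'_p$.
Then an element $g\in G(\Q)$ sufficiently close to $(g_p)$ takes $H$ to~$H'$.
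\end{proof}

\begin{lemma}\label{lem.stable}
Let $H$, $H'$ be lattices of full rank in two rational $\fg$-modules. Assume
that, for each prime~$p$, there is a $\fg$-equivariant isomorphism
$H\otimes R\cong H'\otimes R$, where $R$ is the ring of integers of a finite
extension of~$\Q_p$. Then there is an equivariant isomorphism $H^k\cong(H')^k$
for some $k\ge1$.
\end{lemma}

\begin{proof}
Let $P$ be the group of equivariant homomorphisms $H\to H'$. By flatness,
$P\otimes R$ is the module of equivariant homomorphisms over~$R$. With bases
fixed, the determinant is an integral homogeneous polynomial on~$P$; by the
assumption, no prime divides all its coefficients. Due to Dade~\cite{Dade}, such
a polynomial takes a unit value at a point whose coordinates are algebraic
integers. Thus, $H\otimes\CO_F\cong H'\otimes\CO_F$ for the ring of
integers~$\CO_F$ of a number field~$F$, and we can take $k=[F:\Q]$.
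\end{proof}

\section{The Torelli theorems}\label{S.Torelli}

We let $T:=T(X)$ and $T':=T(Y)$; all objects associated with~$T'$ are marked
with a prime.

\subsection{Proof of Theorem~\ref{th.isogeny}}\label{proof.isogeny}
Assume that $V$ and $V'$ are isomorphic and identify them, so that
$(\fg,\theta)=(\fg',\theta')$. By~\eqref{eq.KS} and Lemma~\ref{lem.weights}, the
semisimple $\fg$-modules $H_1(\KS(X);\Q)$ and $H_1(\KS(Y);\Q)$, which are of the
same dimension, have the same character. Hence, they are isomorphic. An
isomorphism commutes with~$\theta$, i.e., with the complex structures, and
therefore a multiple of it is an isogeny.

In view of~\eqref{eq.KS}, the converse is contained in the following more
precise statement.

\begin{proposition}\label{prop.rational}
Let $\varphi\colon C(V)^a\to C(V')^{a'}$, $a,a'\ge1$, be an isomorphism of
rational Hodge structures. Then the Hodge structures $V$ and $V'$ can be
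identified so that
\begin{equation}\label{eq.phi}
\varphi\circ\sigma(\xi)=\sigma'(\xi)\circ\varphi\quad\text{for all $\xi\in\fg$}.
\end{equation}
Under this identification, $b'(x,y)=b(\lambda x,y)$ for a totally positive
element $\lambda=\bar\lambda\in E$.
\end{proposition}

\begin{proof}
Conjugation by~$\varphi$ takes the Hodge group to the Hodge group and $J$
to~$J'$. By \S\ref{s.Clifford}, it induces an isomorphism $\fg\cong\fg'$ taking
$\theta$ to~$\theta'$. We use this isomorphism to regard $V'$ as a $\fg$-module;
then \eqref{eq.phi} holds by definition.

Fix a Cartan subalgebra $\ft\subset\fg_\C$, and let $\{\chi_j\}$, $\{\chi'_j\}$
be the two bases of~$\ft^*$ given by Lemma~\ref{lem.weights}. The convex hull of
the weights of $C(V_\C)^a$ is a parallelepiped with the edge vectors
$\pm\chi_j$, and similarly for~$V'$. Since $\varphi$ is equivariant, the two
parallelepipeds coincide. Hence, $\{\pm\chi_j\}=\{\pm\chi'_j\}$, and the
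characters of the semisimple modules $V_\C$ and $V'_\C$ differ by a multiple of
the trivial character. Neither module has invariant vectors, as $V$ and $V'$ are
irreducible and nontrivial. It follows that $V_\C\cong V'_\C$, and then the
$\fg$-modules $V$ and $V'$ are also isomorphic. An isomorphism commutes
with~$\theta$; hence, it respects the Hodge structures.

Identify $V'$ with~$V$. Both $b$ and $b'$ are Hodge classes; hence,
$b'(x,y)=b(\lambda x,y)$ for some $\lambda\in E$, and $\bar\lambda=\lambda$
because $b'$ is symmetric. Both forms are positive definite on
$\R e_1+\R e_2$ and negative definite on $V^{1,1}\cap V_\R$. Therefore, all
eigenvalues of~$\lambda$ are positive.
\end{proof}

\subsection{Proof of Theorem~\ref{th.maximal}}\label{proof.maximal}
By~\eqref{eq.KS}, a stable isomorphism gives us an isomorphism
$\varphi\colon C(T)^a\to C(T')^{a'}$ of integral Hodge structures. Apply
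Proposition~\ref{prop.rational}. Now, $T$ and $T'$ are two $\CO$-lattices in the
same space~$V$, and $\Phi'=\lambda\Phi$. Comparing~\eqref{eq.phi} with
Lemma~\ref{lem.Lie}, we conclude that
\begin{equation}\label{eq.Lie}
\fl(T)=\fl(T')\subset\fg,
\end{equation}
where $\fl(T')$ is defined by means of the form~$b'$.

By the invariant factor theorem over the Dedekind ring~$\CO$, there are an
$E$-basis $w_1,\ldots,w_m$ of~$V$ and fractional ideals $\fa_i$, $\fb_i$ such that
\[
T=\bigoplus\fb_iw_i,\qquad T'=\bigoplus\fa_i\fb_iw_i.
\]
By Theorem~\ref{th.Zarhin}, the elements of~$\fg$ are the maps
\[
\xi\colon v\mapsto\sum_{i,j}c_{ij}\Phi(v,w_j)w_i,\qquad
c_{ij}\in E,\quad c_{ji}=-\bar c_{ij}.
\]
Let $\fd=\bar\fd$ be the different of~$E$. A vector $v$ lies in $T^\vee$ if and
only if its coordinates $\Phi(v,w_j)$ lie in $(\fd\bar\fb_j)^{-1}$. Hence, letting
$\fm_{ij}:=\fd\fb_i\bar\fb_j$, we have
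\begin{align*}
\xi\in\fl(T)&\iff c_{ij}\in\fm_{ij}\quad\text{for all $i,j$},\\
\xi\in\fl(T')&\iff c_{ij}\in\lambda\fa_i\bar\fa_j\fm_{ij}\quad\text{for all $i,j$}.
\end{align*}
(For the second line, observe that the coefficients of~$\xi$ with respect
to~$\Phi'$ are $c_{ij}/\lambda$.) The entries $c_{ij}$, $i<j$, are arbitrary
elements of~$E$. Thus, \eqref{eq.Lie} implies that
\begin{equation}\label{eq.ideals}
\lambda\fa_i\bar\fa_j=\CO\quad\text{for all $i\ne j$}.
\end{equation}

If $E$ is real, then $m\ge3$, and it follows from~\eqref{eq.ideals} that all
$\fa_i$ are equal to one ideal~$\fa$, with $\lambda\fa^2=\CO$.

If $E$ is a CM field, we use the diagonal entries as well. They run over the
one-dimensional $E_0$-space $E^-:=\{c\in E\mid\bar c=-c\}$. The ideal
$\lambda\fa_i\bar\fa_i$ is generated by a fractional ideal $\fc$ of~$E_0$, and
\eqref{eq.Lie} gives us
\[
\fm_{ii}\cap E^-=(\fc\fm_{ii})\cap E^-=\fc(\fm_{ii}\cap E^-).
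\]
Hence, $\fc$ is the unit ideal and \eqref{eq.ideals} holds for $i=j$, too. Once
again, all $\fa_i$ are equal to one ideal~$\fa$, with $\lambda\fa\bar\fa=\CO$. In
both cases, $T'$ is a twist of~$T$.

For the converse, let $T'=\fa T$ be a twist. Fix a prime~$p$ and a generator
$\alpha$ of the ideal $\fa\otimes\Z_p$. Then $u:=\lambda\alpha\bar\alpha$ is a
unit in $\CO_0\otimes\Z_p$, where $\CO_0$ is the ring of integers of~$E_0$. We
claim that $u=\beta^2$ for some $\beta\in\CO_0\otimes R$, where $R$ is the ring
of integers of a sufficiently large finite extension of~$\Q_p$. If $p$ is odd, we
enlarge the residue fields and use Hensel's lemma. If $p=2$, then $p$ is
unramified in~$E_0$; hence, $\CO_0\otimes R$ is eventually a product of copies
of~$R$, and it remains to adjoin finitely many square roots.

Multiplication by $\alpha/\beta$ is an isometry $T\otimes R\to T'\otimes R$
commuting with~$\fg$. The induced isomorphism
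$C(T)\otimes R\to C(T')\otimes R$ of algebras takes $\sigma(\xi)$ to
$\sigma'(\xi)$; thus, it is equivariant. By Lemma~\ref{lem.stable}, the varieties
$A(T)$ and $A(T')$ are stably isomorphic, and \eqref{eq.KS} completes the proof.
\qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
If $\rho:=\rho(X)=1$, then $\KS(X,h)=\KS(T)$. Otherwise,
$\KS(X,h)\cong A(T)^{2^{\rho-2}}$ by Lemma~\ref{lem.free}. In either case, this
variety depends only on the Hodge lattice~$T$; hence, $(1)\Rightarrow(2)$.

The lattice $h^\perp$ contains a hyperbolic plane and, hence, a vector~$v$ with
$b(v,v)=2$. Right multiplication by~$v$ is an isomorphism
$C^+(h^\perp)\cong C^-(h^\perp)$ of Hodge structures. By Lemma~\ref{lem.free}, we
have $\KS(X)\cong A(h^\perp)\cong\KS(X,h)^2$, so that $(2)\Rightarrow(3)$. The
implication $(3)\Rightarrow(4)$ is trivial.

Finally, assume that (4) holds and $E(X)=\Q$. By Theorem~\ref{th.isogeny}, we
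also have $E(Y)=\Q$. Thus, $\CO(X)=\CO(Y)=\Z$ and, by Theorem~\ref{th.maximal},
$T'$ is a twist of~$T$. Here, $\fa=\alpha\Z$ for some $\alpha\in\Q$, and
$\lambda\alpha^2=1$ since $\lambda>0$. Multiplication by~$\alpha$ is a Hodge
isometry $T\to T'$. \qed

\subsection{Proof of Corollary~\ref{cor.count}}\label{proof.count}
By Theorem~\ref{th.main}, $\nu$ is the number of Fourier--Mukai partners of~$X$.
For $\rho=1$ and $\rho\ge12$, this number is found in~\cite{Oguiso}
and~\cite{Mukai}, respectively.

In general, the partners are enumerated by the primitive embeddings of~$T$ into
the $K3$-lattice, up to isometries of the latter and Hodge isometries of~$T$,
see~\cite{HLOY}. The only Hodge isometries of~$T$ are $\pm\mathrm{id}$, and they
extend to the ambient lattice; hence, they can be ignored. If $\rho\ge3$, the
complement $N:=\NS(X)$ is indefinite and of rank at least three. According to
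Miranda and Morrison~\cite{MM}, in the form given in \cite[\S3.5]{AD}, the
embeddings are then enumerated by an elementary abelian $2$-group
$\mathrm E(N)$, called the \emph{Miranda--Morrison group}, which is computed from
the genus of~$N$. \qed

\section{The fibers in general}\label{S.fibers}

\subsection{Proof of Theorem~\ref{th.finite}}\label{proof.finite}
We use the idea, due to She~\cite{She} (see also~\cite{OS}), of embedding all
primitive cohomology lattices into a single unimodular lattice. Let
$M:=2U\oplus3E_8$, where $U$ is the hyperbolic plane and $E_8$ is negative
definite, and let $\Omega$ be the period domain of~$M$. The tori
$\KS(M,\omega)$, $\omega\in\Omega$, carry polarizations of a fixed degree. For a
sufficiently small arithmetic group~$\Gamma$ of isometries of~$M$, they define a
holomorphic map
\[
\mu\colon\Gamma\backslash\Omega\to\mathcal A
\]
to the corresponding moduli space of polarized abelian varieties,
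see~\cite{Deligne,Huybrechts}. This map is algebraic by Borel's
theorem~\cite{Borel}. Its fibers are countable, as $J$ determines the
line~$\C\omega$; hence, they are finite.

Let $Y$ be a surface with $\KS(Y)\cong\KS(X)$, and let $h$ be a primitive
polarization of~$Y$, of degree~$2d$. Since $E_8$ contains a primitive vector of
square $-2d$, there are primitive embeddings
\[
T(Y)\subset h^\perp\cong2U\oplus2E_8\oplus\langle-2d\rangle\subset M.
\]
They define a point $\omega_Y\in\Omega$. By Lemma~\ref{lem.free}
and~\eqref{eq.KS},
\[
\KS(M,\omega_Y)\cong\KS(Y)^{64}\cong\KS(X)^{64}.
\]
Up to automorphisms, an abelian variety has finitely many polarizations of a
given degree~\cite{NN}. Hence, the points $\mu(\omega_Y)$ form a finite set, and
the points $\omega_Y$ lie in finitely many $\Gamma$-orbits. The orbit
of~$\omega_Y$ determines the Hodge lattice $T(Y)$, and a $K3$-surface has
finitely many Fourier--Mukai partners~\cite{BM}. \qed

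\subsection{Proof of Theorem~\ref{th.failure}}\label{proof.failure}
We modify $T:=T(X)$ at several primes, in two locally isometric ways at each of
them. Consider a prime $p\equiv1\bmod4$ that splits completely in $E:=E(X)$ and
divides neither $\det T$ nor the index of $\CO(X)$ in the maximal order~$\CO_E$.
There are infinitely many such primes. The lattice $T_p$ is unimodular, and it
is the direct sum of the eigenlattices $T_\tau$, each of rank~$m$, indexed by the
embeddings $\tau\colon E\to\Q_p$. One has $T_\tau\perp T_{\tau'}$ unless
$\tau'=\bar\tau$.

\begin{lemma}\label{lem.local}
There are an element $\epsilon\in\CO_E\otimes\Z_p$ and an integral lattice
$S\subset V\otimes\Q_p$ of full rank such that $\epsilon\bar\epsilon=1$ and
$\epsilon S\ne S$. One has $\epsilon^2=1$ if $E$ is real and $\epsilon^2=-1$
otherwise. If $n\ge3$, the lattice $S$ is unimodular.
\end{lemma}

\begin{proof}
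First, we find $\epsilon$ and a line $\ell\subset T/pT$, isotropic if $n\ge3$,
such that $\epsilon\ell\ne\ell$.

If $E$ is real, pick two distinct embeddings $\tau_1$, $\tau_2$. Let
$\epsilon=-1$ on $T_{\tau_1}$ and $\epsilon=1$ on the other summands. Since
$m\ge3$, there are nonzero isotropic vectors $x_i\in T_{\tau_i}/pT_{\tau_i}$, and
we let $\ell:=\langle x_1+x_2\rangle$.

If $E$ is a CM field, pick one embedding in each conjugate pair. This gives us a
splitting $T_p=W_1\oplus W_2$ into isotropic summands of rank $n/2$. Fix
$\iota\in\Z_p$ with $\iota^2=-1$, and let $\epsilon=\iota$ on~$W_1$ and
$\epsilon=-\iota$ on~$W_2$. Let $\ell:=\langle x_1+x_2\rangle$, where the vectors
$x_i\in W_i/pW_i$ are nonzero and, if $n\ge4$, orthogonal.

If $n=2$, take for $S$ the preimage of~$\ell$ in~$T_p$. If $n\ge3$, lift a
generator of~$\ell$ to an isotropic vector $x\in T_p$ and take the Kneser neighbor
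\[
S:=\{y\in T_p\mid b(x,y)\in p\Z_p\}+\Z_p\,p^{-1}x,
\]
which is unimodular. The line $\ell$ is the image in $T/pT$ of $S$ in the former
case and of $pS$ in the latter. Since $\epsilon T_p=T_p$ and
$\epsilon\ell\ne\ell$, we have $\epsilon S\ne S$.
\end{proof}

Fix $s$ such primes $p_1,\ldots,p_s$, and let $\epsilon_j$, $S_j$ be given by the
lemma. For a subset $I\subset\{1,\ldots,s\}$, define an even lattice
$T_I\subset V$ by its localizations: we take $\epsilon_jS_j$ at~$p_j$ if $j\in I$,
$S_j$ at~$p_j$ if $j\notin I$, and $T_p$ at all other primes. These $2^s$ lattices
are pairwise distinct.

\emph{Each $T_I$ is the transcendental lattice of a $K3$-surface~$Y_I$.} If
$n=2$, this follows from~\cite{SI}. Let $n\ge3$. For each $p=p_j$, we have
$H^2(X;\Z)_p=T_p\oplus\NS(X)_p$. Replacing the first summand with $(T_I)_p$, we
obtain another even unimodular lattice in $H^2(X;\Q)$. By the surjectivity of the
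period map, it is Hodge isometric to $H^2(Y_I;\Z)$ for a surface~$Y_I$. One has
$T(Y_I)\cong T_I$ and $\NS(Y_I)\cong\NS(X)$; in particular, $Y_I$ is projective.

\emph{The surfaces $Y_I$ form at least $2^s/w$ derived equivalence classes},
where $w$ is the number of roots of unity in~$E$. Indeed, a Hodge isometry
$T_I\to T_K$ is the multiplication by an element $z\in E$ with $z\bar z=1$. Since
all $\epsilon_j$ are units, we have $\CO_ET_I=\CO_ET_K$; hence, $z$ is a unit
of~$\CO_E$. All conjugates of~$z$ have absolute value~$1$, so that $z$ is a root
of unity. Thus, each class contains at most $w$ of the lattices~$T_K$.

\emph{All varieties $\KS(Y_I)$ are isomorphic.} The isometry $\epsilon_j$ induces
an automorphism $\gamma_j$ of the algebra $C(V)\otimes\Q_{p_j}$. It fixes
$\sigma(\fg)$ pointwise and, hence, commutes with the action of~$\fg$. The
lattices $C(T_I)$ and $C(T_\varnothing)$ differ only at the primes $p_j$, $j\in I$,
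where the former is the image of the latter under~$\gamma_j$. Since
$\epsilon_j^{-1}=\pm\epsilon_j$, it is also the image under~$\gamma_j^{-1}$.

If $E$ is a CM field, apply Lemma~\ref{lem.approx} to $W=C(V)^2$ and the elements
$\diag(\gamma_j,\gamma_j^{-1})$, which have reduced norm~$1$. We obtain
$A(T_I)^2\cong A(T_\varnothing)^2$. In this case, $\rho=22-n$ is even; hence,
$\rho\ge2$ and the statement follows from~\eqref{eq.KS}.

If $E$ is real, let $W=C(V)$. For any anisotropic vector~$v$, one has
$C(V)=C^+(V)\oplus C^+(V)v\cong C^+(V)^2$ as $\fg$-modules; thus, $W$ is of the
form required in Lemma~\ref{lem.approx}. Over $\Q_{p_j}$, we can choose $v$ fixed
by~$\epsilon_j$. In the corresponding decomposition,
$\gamma_j=\diag(\gamma,\gamma)$ with $\gamma^2=1$, so that the reduced norm
of~$\gamma_j$ equals~$1$. Hence, $A(T_I)\cong A(T_\varnothing)$, and
\eqref{eq.KS} applies again.

Since $s$ can be arbitrarily large, the theorem follows. \qed

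\subsection{Proof of Corollary~\ref{cor.Picard}}\label{proof.Picard}
The values listed are those for which $n=22-\rho$ is an odd prime. For such~$n$,
the field $E(X)$ has odd degree and, hence, is real. Since $m\ge3$ divides~$n$, we
have $E(X)=\Q$, and Theorem~\ref{th.main} applies.

Otherwise, either $n\le20$ is even or $n=3m$ with $m=3$, $5$, or~$7$. According to
\cite[Theorems A and~B]{BGS}, any CM field~$E$ with $m[E:\Q]\le20$, as well as any
totally real field~$E$ with $m\ge3$ and $m[E:\Q]\le21$, is realized as $E(X)$ by a
surface with $\dim_ET(X)_\Q=m$. Hence, there is a surface~$X$ with $\rho(X)=\rho$
and $E(X)\ne\Q$, and Theorem~\ref{th.failure} applies. \qed

\subsection{Proof of Theorem~\ref{th.singular}}\label{proof.singular}
Let $t_1,t_2$ be a basis of $T:=T(X)$. Then $C^+(T)=\Z[t]$, where $t:=t_1t_2$
satisfies the equation
\[
t^2-b(t_1,t_2)\,t+\tfrac14b(t_1,t_1)b(t_2,t_2)=0
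\]
of discriminant $-\det T=c^2D$. Thus, the isomorphism $C^+(T_\R)\cong\C$,
$J\mapsto i$, takes $C^+(T)$ to $\CO_{c^2D}$. On the plane $C^-(T_\R)=T_\R$, the
element $J$ acts as a rotation through a right angle. Hence, $C^-(T)=T$ is
homothetic to an invertible $\CO_D$-ideal $\fa\subset\C$ of class
$\kappa(X)^{\pm1}$, the sign depending only on the orientation convention.
By~\eqref{eq.KS},
\[
\KS(X)\cong(\C/\CO_{c^2D})^N\times(\C/\fa)^N,\qquad N=2^{19}.
\]
Two such tori are isomorphic if and only if they have the same field
$F=\Q(\sqrt D)$ and their lattices are related by an $F$-linear map. By the
Borevich--Faddeev theorem (see~\cite{BF,Kani}), a lattice
$\fa_1\oplus\ldots\oplus\fa_k\subset F^k$ whose summands have nested rings of
multipliers $\CO^1\subset\ldots\subset\CO^k$ has the following complete system of
invariants: the sequence $\CO^1,\ldots,\CO^k$ and the class of the product
$\fa_1\cdots\fa_k$ in $\Pic\CO^k$. In our case, these invariants are $c$, $D$, and
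$\kappa(X)^N$. \qed

\begin{thebibliography}{99}

\bibitem{AD} A.~Akyol and A.~Degtyarev, \emph{Geography of irreducible plane
sextics}, Proc. London Math. Soc. \textbf{111} (2015).

\bibitem{Andre} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for
hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996).

\bibitem{BGS} E.~Bayer-Fluckiger, B.~van Geemen, and M.~Sch\"utt, \emph{K3
surfaces with real or complex multiplication}, arXiv:2401.04072.

\bibitem{Borel} A.~Borel, \emph{Some metric properties of arithmetic quotients of
symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6}
(1972).

\bibitem{BF} Z.~I. Borevich and D.~K. Faddeev, \emph{Integral representations of
quadratic rings}, Vestnik Leningrad. Univ. \textbf{15} (1960).

\bibitem{BM} T.~Bridgeland and A.~Maciocia, \emph{Complex surfaces with
equivalent derived categories}, Math. Z. \textbf{236} (2001).

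\bibitem{Dade} E.~C. Dade, \emph{Algebraic integral representations by arbitrary
forms}, Mathematika \textbf{10} (1963); correction, ibid. \textbf{11} (1964).

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil pour les surfaces K3},
Invent. Math. \textbf{15} (1972).

\bibitem{vG} B.~van Geemen, \emph{Real multiplication on K3 surfaces and
Kuga--Satake varieties}, Michigan Math. J. \textbf{56} (2008).

\bibitem{HLOY} S.~Hosono, B.~H. Lian, K.~Oguiso, and S.-T. Yau,
\emph{Fourier--Mukai number of a K3 surface}, CRM Proc. Lecture Notes
\textbf{38} (2004).

\bibitem{Huybrechts} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem{Huybrechts:finite} D.~Huybrechts, \emph{Finiteness of polarized K3
surfaces and hyperk\"ahler manifolds}, Ann. H. Lebesgue \textbf{1} (2018).

\bibitem{Kani} E.~Kani, \emph{Products of CM elliptic curves}, Collect. Math.
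\textbf{62} (2011).

\bibitem{KS} M.~Kuga and I.~Satake, \emph{Abelian varieties attached to polarized
$K_3$-surfaces}, Math. Ann. \textbf{169} (1967).

\bibitem{LLT} Z.~Li, Z.~Lu, and Z.~Tang, \emph{Derived isogenies between abelian
varieties}, arXiv:2510.22612.

\bibitem{MP} K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura
varieties}, Compos. Math. \textbf{152} (2016).

\bibitem{MM} R.~Miranda and D.~R. Morrison, \emph{The number of embeddings of
integral quadratic forms. I, II}, Proc. Japan Acad. Ser. A \textbf{61} (1985) and
\textbf{62} (1986).

\bibitem{Morrison} D.~R. Morrison, \emph{The Kuga--Satake variety of an abelian
surface}, J. Algebra \textbf{92} (1985).

\bibitem{Mukai} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces.
I}, Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res.,
1987.

\bibitem{NN} M.~S. Narasimhan and M.~V. Nori, \emph{Polarisations on an abelian
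variety}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981).

\bibitem{Oguiso} K.~Oguiso, \emph{K3 surfaces via almost-primes}, Math. Res.
Lett. \textbf{9} (2002).

\bibitem{Orlov} D.~Orlov, \emph{Equivalences of derived categories and K3
surfaces}, J. Math. Sci. \textbf{84} (1997).

\bibitem{OS} M.~Orr and A.~N. Skorobogatov, \emph{Finiteness theorems for K3
surfaces and abelian varieties of CM type}, Compos. Math. \textbf{154} (2018).

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, 1994.

\bibitem{Rizov} J.~Rizov, \emph{Kuga--Satake abelian varieties of K3 surfaces in
mixed characteristic}, J. Reine Angew. Math. \textbf{648} (2010).

\bibitem{She} Y.~She, \emph{The unpolarized Shafarevich conjecture for K3
surfaces}, arXiv:1705.09038.

\bibitem{SI} T.~Shioda and H.~Inose, \emph{On singular K3 surfaces}, Complex
analysis and algebraic geometry, Iwanami Shoten, 1977.

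\bibitem{Varesco} M.~Varesco, \emph{Hodge similarities, algebraic classes, and
Kuga--Satake varieties}, arXiv:2304.02519.

\bibitem{Zarhin} Yu.~G. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine
Angew. Math. \textbf{341} (1983).

\end{thebibliography}

\end{document}
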